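\documentclass[10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathsf{E}}
\def\Ex{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}

\title{On the shifted sum-product problem for integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite set $A$ of integers satisfies
$$\max(|AA|,\,|(A+1)(A+1)|)\gg_\eps |A|^{11/7-\eps}.$$
The exponent $49/38$ was known for this problem. The proof combines a Szemer\'edi-Trotter type bound for lines with small intercepts with a spectral estimate for greatest common divisors. For $1$-separated sets of positive reals we also lower the exponent in the Rudnev-Shkredov-Stevens decomposition for multiplicative energies of translates from $11/4$ to $5/2$, and show that $|A(A+1)|\gg|A|^{3/2}$.
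\end{abstract}

\maketitle

\section{Preface}

The sum-product phenomenon has two classical forms. A set cannot be structured both additively and multiplicatively, and it cannot be multiplicatively structured both before and after a translation. Rudnev, Shkredov and Stevens \cite{RSS} gave energy versions of both, with the exponents of Elekes \cite{E}, and suggested that progress would require going beyond these exponents.

In 2026 the conjectured exponent $2$ was disproved over the reals, for the first form in \cite{BSSZ} and for the second in \cite{RSW}. The counterexamples live in number fields of large degree. This leaves the integers, where Erd\H os and Szemer\'edi \cite{ES} posed their question, as the main open case. Yet the known exponents for arbitrary sets of integers are those for the reals, and their proofs use no arithmetic.

This paper shows that for the second form the integers allow much more. Their spacing alone gives the exponent $3/2$, also at the level of energies. Divisibility then takes us past $3/2$, to $11/7$.

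We should be clear about what is not achieved. We do not reach the exponent $2$. Our arguments use the fact that the shift is no longer than the gaps in the set, so they do not apply to arbitrary real sets. Nor do they improve the bounds for $\max(|A+A|,|AA|)$, or settle the Balog-Wooley conjecture \cite[Conjecture 2]{RSS}.

\section{Introduction and main results}

All sets are finite, and $n=|A|>1$. We write $AB=\{ab:a\in A,\,b\in B\}$ and $A+1=\{a+1:a\in A\}$. The multiplicative energy is
$$\E^\times(A,B)=|\{(a,a',b,b')\in A^2\times B^2: ab=a'b'\}|,\qquad \E^\times(A)=\E^\times(A,A).$$
The symbols $\ll,\gg$ hide constants, and $\lesssim,\gtrsim$ hide powers of $\log n$ as well. A set of reals is \emph{well spaced} if its distinct elements differ by at least $1$.

The following is the integer case of a folklore conjecture, see \cite{RSW}.

\begin{conjecture}\label{conj}
For $A\subset\mathbb Z$ and $\eps>0$ one has $\max(|AA|,|(A+1)(A+1)|)\gg_\eps n^{2-\eps}$.
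\end{conjecture}

Over the reals, the argument of Elekes gives the exponent $5/4$ for this quantity and for the related one $|A(A+1)|$, which was studied by Garaev and Shen \cite{GS}. Jones and Roche-Newton \cite{JR} obtained $24/19$ for $|A(A+1)|$. Stevens and Warren \cite{SW} proved
\begin{equation}\label{sw}
\max(|AA|,|(A+1)(A+1)|)\ge n^{49/38-o(1)},\qquad 49/38=1.289\ldots,
\end{equation}
which is quoted as the record in \cite{RSW}. We know of no better exponent specific to the integers. Hanson, Roche-Newton and Zhelezov \cite{HRZ} use arithmetic to treat iterated products of rationals, and Fang, He and Zhu \cite{FHZ} study energies averaged over translates. For comparison, the exponent recently proved in \cite{Real} for $\max(|A+A|,|AA|)$ is $1.3387\ldots$

Our main result is the following.

\begin{theorem}\label{main}
For every $\eps>0$ and every $A\subset\mathbb Z$,
$$\max(|AA|,\,|(A+1)(A+1)|)\gg_\eps |A|^{11/7-\eps}.$$
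\end{theorem}

Here $11/7=1.571\ldots$ The only outside result used in the proof is the following one.

\begin{theorem}[Szemer\'edi-Trotter \cite{SzT}]\label{ST}
There are $O((ml)^{2/3}+m+l)$ incidences between $m$ points and $l$ lines in $\mathbb R^2$.
\end{theorem}

Let us describe the argument. Suppose both product sets have size at most $Kn$. Given $x\in A$, multiply it by a random $z\in A$ and pick a random factorisation $xz=x'z'$ in $A$. Call $x'$ a neighbour of $x$. Suppose that $x$ has about $n/Q_0$ likely neighbours, and define $Q_1$ in the same way for $A+1$. We bound $Q_0Q_1$ from both sides.

If neighbours are few, then some ratios are very popular. Composing popular dilations about $0$ and about $-1$ gives rich lines whose intercepts lie in $(-1,0]$. For such lines and a well spaced grid, Theorem \ref{ST} can be improved. The outcome is roughly $Q_0Q_1\lesssim K^4/n^2$.

If neighbours are many, then we can prescribe seven of them, three for one of $x,x+1$ and four for the other, without determining $x$. On the other hand, a neighbour carries half of the prime factorisation of $x$ on average. We show that seven neighbours reveal so much of the factorisations of $x$ and $x+1$ that two candidates $x\ne x^*$ would violate
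\begin{equation}\label{div}
\gcd(x,x^*)\,\gcd(x+1,x^*+1)\ \big|\ x-x^*.
\end{equation}
Hence $(Q_0Q_1)^{7/2}\gg n$, and the two bounds give $K\ge n^{4/7-o(1)}$.

Several ingredients have precedents. Shakan \cite{Sh} observed that spacing forces $|AA+A|\ge n^2$. Counting in short intervals goes back to Solymosi \cite{So}, see also \cite{RSSS}. Playing the average of $\log\gcd$ against the size of a difference is the idea behind Lenstra's bound for divisors in residue classes \cite{L} and the lattice point theorem of Cilleruelo and C\'ordoba \cite{CC}. Positivity of overlaps between two points of a fibre is central in \cite{OAI}. The spectral bound $1/2$ in Lemma \ref{gcd} is that of Dembo, Kagan and Shepp \cite{DKS}. The use of several independent neighbours, and its combination with the incidence bound, appear to be new.

\subsection{Further results}

\subsubsection{Multiplicative energy of translates}
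It is shown in \cite{RSS} that any $A\subset\mathbb C$ splits as $B\sqcup C$ with $\E^\times(B),\,\E^\times(C+1)\lesssim n^{3-1/4}$. For well spaced sets the saving can be doubled.

\begin{theorem}\label{energy}
Let $A$ be a well spaced set of positive reals and $M>0$. There is a partition $A=B\sqcup C$ with
$$\E^\times(B)\le M,\qquad \E^\times(C+1)\lesssim n^5/M.$$
In particular, both energies can be made $\lesssim n^{5/2}$.
\end{theorem}

The numerator $n^5$ cannot be lowered, as one sees by taking a geometric progression and $M=cn^3$ with $c$ small.

\subsubsection{The set $A(A+1)$ and consecutive elements}

\begin{proposition}\label{mixed}
If $A$ is a well spaced set of positive reals, then $|A(A+1)|\gg n^{3/2}$.
\end{proposition}

Applying Theorem \ref{main} to $\{x\in A:x+1\in A\}$ gives the next statement.

\begin{corollary}
A set $A\subset\mathbb Z$ contains $O_\eps(|AA|^{7/11+\eps})$ pairs of consecutive integers.
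\end{corollary}

\section{Proof of Theorem \ref{main}}

We use the following construction throughout. Let $B_1,B_2$ be sets of positive integers, and let $X\in B_1$, $Z\in B_2$ be independent and uniform. Given the product $XZ$, let $(X',Z')$ be an independent copy of $(X,Z)$. We call $(X,Z,X',Z')$ the \emph{resampling} of $B_1,B_2$, or of $B$ if $B_1=B_2=B$. Put
$$R(x,x')=|B_1|^2\,\P(X=x,\,X'=x').$$
This function is symmetric and at most $|B_1|$, and $\P(X'=x'\mid X=x)=R(x,x')/|B_1|$. A sample from this conditional law is a \emph{neighbour} of $x$.

For a set $B$ of positive integers and $s\in\{0,1\}$, let $Q_s(B)$ be the least power of two $Q\ge1$ such that
$$\P(R(X,X')>Q)\le10^{-3}$$
in the resampling of $B+s$. Thus $1\le Q_s(B)\le2|B|$.

\subsection{Neighbours and common divisors}

\begin{lemma}\label{gcd}
Let $B\neq\{1\}$ be a set of positive integers and let $X$ be uniform on $B$. Let $W$ be a random variable which includes $j$ neighbours $X_1,\dots,X_j$ of $X$, independent given $X$. Given $W$, let $X^*$ be an independent copy of $X$. Then
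$$\Ex\log\gcd(X,X^*)\ge\theta_j\,\Ex\log X,\qquad \theta_3=0.485,\quad\theta_4=0.536.$$
\end{lemma}

\begin{proof}
Let $f(x)$ be the vector, indexed by prime powers, whose coordinate at $p^t$ is $\sqrt{\log p}$ if $p^t\mid x$ and $0$ otherwise. Then $\langle f(x),f(x')\rangle=\log\gcd(x,x')$. Put $h=\Ex\log X$ and $\bar f=\Ex f(X)$. In the resampling of $B$, define $\theta$ and $\rho$ by
$$\theta h=\|\bar f\|^2=\Ex\log\gcd(X,Z),\qquad \rho h=\Ex\log\gcd(X,X').$$
We first show that
\begin{equation}\label{rho}
\rho\ge(1+\theta^2)/2.
\end{equation}
Condition on $XZ$ and fix a prime $p$ with $w=v_p(XZ)\ge1$. For $1\le t\le w$ let $q_t$ be the conditional probability that $v_p(X)\ge t$. Let $g$ be the conditional mean of $\min(v_p(X),v_p(Z))$.

Since $X$ and $Z$ are exchangeable, $q_t+q_{w+1-t}=1$. For $t\le w/2$ at least one of the two valuations is $\ge t$, so $2q_t-1$ is the probability that both are. Hence $\sum_t|q_t-1/2|=g$. The conditional mean of $\min(v_p(X),v_p(X'))$ is therefore
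$$\sum_tq_t^2=\frac w4+\sum_t(q_t-1/2)^2\ge\frac w4+\frac{g^2}w.$$
Multiply by $\log p$, sum over $p$ and average over $XZ$. By Cauchy-Schwarz we get $\rho h\ge h/2+(\theta h)^2/(2h)$, which is \eqref{rho}.

Next let $P\phi(x)=\Ex[\phi(X')\mid X=x]$. This operator acts on vector-valued functions on $B$, with the inner product averaged over $B$. It is self-adjoint and fixes constants. If $\phi$ has mean zero, then
$$0\le\langle\phi,P\phi\rangle=\Ex\big\|\Ex[\phi(X)\mid XZ]\big\|^2
=\Ex\Big\|\Ex\Big[\frac{\phi(X)+\phi(Z)}2\,\Big|\,XZ\Big]\Big\|^2\le\frac12\|\phi\|^2 .$$
So the spectral measure $\sigma$ of $f_0=f-\bar f$ is supported on $[0,1/2]$. Its mass is $(1-\theta)h$ and its first moment is $(\rho-\theta)h$.

Take $\phi=P(1+(j-1)P^2)^{-1}f_0$ and $F=\bar f+\phi(X_1)+\dots+\phi(X_j)$. Since $F$ is a function of $W$,
\begin{align*}
\Ex\log\gcd(X,X^*)&=\Ex\big\|\Ex[f(X)\mid W]\big\|^2\ \ge\ \Ex\big(2\langle f(X),F\rangle-\|F\|^2\big)\\
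&=\theta h+2j\langle f_0,P\phi\rangle-j\|\phi\|^2-j(j-1)\|P\phi\|^2\\
&=\theta h+\int G_j\,d\sigma,\qquad\text{where }G_j(t)=\frac{jt^2}{1+(j-1)t^2}.
\end{align*}
Suppose that $G_j(t)\ge at-b$ on $[0,1/2]$, with $a>0$. By \eqref{rho}, the last expression divided by $h$ is at least
\begin{equation}\label{ab}
\theta+a(\rho-\theta)-b(1-\theta)\ \ge\ \frac a2-b-(a-1-b)\theta+\frac a2\theta^2\ \ge\ \frac a2-b-\frac{(a-1-b)^2}{2a}.
\end{equation}
For $j=3$ we may take $a=7/5$, $b=1/5$, because
$$15t^2-(7t-1)(1+2t^2)=(1-2t)(7t^2-5t+1)\ge0\qquad(t\le 1/2).$$
Then \eqref{ab} gives $17/35>0.485$. For $j=4$ we may take $a=3/2$, $b=5/28$, because $G_4'(t)=8t/(1+3t^2)^2\le3/2$ and $G_4(1/2)=4/7$. Then \eqref{ab} gives $421/784>0.536$.
\end{proof}

\begin{proposition}\label{lower}
Let $H>0$, and let $B$ be a set of positive integers with $H\le\log x$ and $\log(x+1)\le1.005H$ for all $x\in B$. Then
$$\big(Q_0(B)Q_1(B)\big)^{7/2}\ge|B|/200.$$
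\end{proposition}

\begin{proof}
Put $m=|B|$ and $Q_s=Q_s(B)$. Choose $\{j_0,j_1\}=\{3,4\}$ so that the larger of $Q_0,Q_1$ receives $3$. Then $Q_0^{j_0}Q_1^{j_1}\le(Q_0Q_1)^{7/2}$.

Let $X$ be uniform on $B$. Let $W$ consist of $j_0$ neighbours of $X$ in $B$ and $j_1$ neighbours of $X+1$ in $B+1$, all independent given $X$. Given $W$, let $X^*$ be an independent copy of $X$. Lemma \ref{gcd}, applied to $B$ and to $B+1$, gives
$$\Ex\log\big(\gcd(X,X^*)\gcd(X+1,X^*+1)\big)\ge1.021H.$$
The two gcds are coprime and both divide $X-X^*$, which is \eqref{div}. So the logarithm is at most $1.005H$ when $X\ne X^*$, and it is always at most twice that. It follows that $\P(X=X^*)>0.015$.

Call a value $(x,\omega)$ of $(X,W)$ \emph{regular} if each of its seven values of $R$ is at most the corresponding $Q_s$. The irregular values have total probability at most $0.007$. A regular value has probability at most $m^{-8}Q_0^{j_0}Q_1^{j_1}$, and there are at most $m^7$ values of $\omega$. Therefore
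$$\P(X=X^*)=\sum_{x,\omega}\P(x,\omega)\P(x\mid\omega)\le0.007+Q_0^{j_0}Q_1^{j_1}/m,$$
and the proposition follows.
\end{proof}

\subsection{Lines with small intercepts}

For $A\times A$ and $l$ arbitrary lines, the main term in Theorem \ref{ST} is $n^{4/3}l^{2/3}$. The next lemma saves a factor $n^{1/3}$ in that term.

\begin{lemma}\label{strip}
Let $A$ be a well spaced set of positive reals. Any $l$ lines $v=\nu u+\tau$ with $-1<\tau\le0$ have $O(nl^{2/3}+n^2+l)$ incidences with $A\times A$.
\end{lemma}

\begin{proof}
If such a line contains $(u,v)$, its slope lies in $J_{u,v}=[v/u,(v+1)/u)$. For fixed $u$ these intervals are disjoint. So every real number belongs to at most $n$ of the $n^2$ intervals.

List the left endpoints in increasing order, with multiplicity, and mark every $n$th one. The marked points and the open intervals they cut out partition $\mathbb R$ into at most $2n+1$ pieces. A piece consisting of one point meets at most $n$ intervals $J_{u,v}$. An interval $J_{u,v}$ meeting an open piece either starts inside the piece or contains its left end. Thus every piece meets at most $2n$ intervals.

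Suppose $l_i$ of the lines have slopes in the $i$th piece. These lines pass through at most $2n$ points of $A\times A$ in all. By Theorem \ref{ST} and H\"older's inequality, the total number of incidences is
$$\ll\sum_i\big((nl_i)^{2/3}+n+l_i\big)\ll nl^{2/3}+n^2+l.\qedhere$$
\end{proof}

\subsection{Popular ratios}

From here to the end of this section we argue by contradiction. The map $x\mapsto-1-x$ interchanges the two product sets. After discarding $0$ and $-1$ and passing to half of what remains, we may therefore assume that $A$ consists of positive integers. Fix $0<\eps<1/100$. We suppose that $n$ is large and
\begin{equation}\label{hyp}
|AA|,\ |(A+1)(A+1)|\le Kn,\qquad K=n^{4/7-\eps}.
\end{equation}
Put
$$T=K^4/n^2=n^{2/7-4\eps}.$$
We shall pass to subsets of size $\gtrsim n$ a number of times bounded in terms of $\eps$. All constants and powers of $\log n$ may accordingly depend on $\eps$.

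Let $s\in\{0,1\}$ and $1\lesssim\beta\le\alpha$. An \emph{$s$-system of type $(\alpha,\beta)$} consists of a set $S\subseteq A$, called its support, and a set $\Lambda\subset(0,1]$, such that:
\begin{itemize}
\item $|S|\gtrsim n$ and $|\Lambda|\lesssim Kn/(\alpha\beta)$;
\item for every $x\in S$ there are $\gtrsim n/\beta$ elements $\lambda\in\Lambda$ with $\lambda(x+s)\in A+s$.
\end{itemize}

\begin{lemma}\label{systems}
Let $A_1,A_2\subseteq A$ have sizes $\gtrsim n$, and consider the resampling of $A_1+s$, $A_2+s$.

{\rm(i)} If $\P(R(X,X')>L)>10^{-3}$, there is an $s$-system supported in $A_1$ or in $A_2$, with $\alpha\gtrsim L$ and $\beta\lesssim K$.

{\rm(ii)} If $A_1=A_2$, there is an $s$-system supported in $A_1$ with $\beta\lesssim K^{1/2}$.
\end{lemma}

\begin{proof}
Put $m_i=|A_i|$ and $\eta=10^{-4}$. Let $\widetilde R(z,z')=m_2^2\,\P(Z=z,Z'=z')$. Call a quadruple $(x,z,x',z')$ \emph{good} if $xz$ has at least $\eta m_1m_2/(Kn)$ representations in $(A_1+s)(A_2+s)$. By \eqref{hyp}, the other quadruples have total probability at most $\eta$. Each good quadruple has probability $\lesssim K/n^3$. The events $R(X,X')<\eta$ and $\widetilde R(Z,Z')<\eta$ each have probability at most $\eta$.

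For given $x$, at most $m_1/Y$ elements $x'$ satisfy $R(x,x')>Y$. Any three entries of a quadruple determine the fourth. Hence
$$\P(\text{good},\ R(X,X')>Y)\lesssim K/Y,$$
which is at most $\eta$ for a suitable $Y\lesssim K$.

If $A_1=A_2$, then in the same way
$$\P(\text{good},\ R(X,X')>Y,\ R(X,Z')>Y)\lesssim K/Y^2 .$$
In this case $(X,Z')$ has the same law as $(X,X')$. So $\P(R(X,X')\le Y)\ge1/3$ for a suitable $Y\lesssim K^{1/2}$.

In either case, dyadic pigeonholing gives numbers $a,b\gg1$ such that the event
$$\mathcal E=\{\text{good},\ a\le R(X,X')<2a,\ b\le\widetilde R(Z,Z')<2b\}$$
has probability $\delta\gtrsim1$. In case (i) we have $L\ll a\lesssim K$, and in case (ii) we have $a\lesssim K^{1/2}$. It remains to construct a system with $\alpha=\max(a,b)$ and $\beta=\min(a,b)$.

Note that $X'/X=Z/Z'$, and let $\pi(\lambda)$ be the probability that this ratio equals $\lambda$. At most $\pi(\lambda)m_1^2/a$ pairs $(x,x')$ with ratio $\lambda$ have $R\ge a$. At most $\pi(\lambda)m_2^2/b$ pairs $(z,z')$ with ratio $\lambda$ have $\widetilde R\ge b$. Thus
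$$\P(\mathcal E,\ X'/X=\lambda)\lesssim\frac{Kn}{ab}\,\pi(\lambda)^2 .$$
For a suitable $c\gtrsim1$, the ratios with $\pi(\lambda)<cab/(Kn)$ therefore contribute at most $\delta/2$ to $\P(\mathcal E)$. Let $\Lambda$ consist of the remaining ratios that are at most $1$. Then $|\Lambda|\lesssim Kn/(ab)$. Exchanging $(X,Z)$ with $(X',Z')$ preserves $\mathcal E$ and inverts the ratio, so
$$\P(\mathcal E,\ X'/X\in\Lambda)=\P(\mathcal E,\ Z'/Z\in\Lambda)\ge\delta/4 .$$

Suppose that $a\le b$. Since $X$ is uniform, at least $\delta m_1/8$ values of $X$ each contribute at least $\delta/(8m_1)$ to the first probability. A single pair $(x,x')$ contributes less than $2a/m_1^2$. So each of these values $x$ has at least $\delta m_1/(16a)$ partners $x'\in A_1+s$ with $x'/x\in\Lambda$. These values, translated by $-s$, form the required support. If $b<a$, argue with $(Z,Z')$ instead.
\end{proof}

\begin{lemma}\label{pairing}
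Every system with $\beta\lesssim K$ has $\alpha\lesssim T$. If a $0$-system of type $(\alpha,\beta)$ and a $1$-system of type $(\alpha',\beta')$ have nested supports and $\beta,\beta'\lesssim K$, then $\alpha\alpha'\lesssim T$.
\end{lemma}

\begin{proof}
Take a $0$-system and a $1$-system with nested supports, and with sets of ratios $\Lambda$ and $\Lambda'$. There are $\gtrsim n^3/(\beta\beta')$ triples $(x,\lambda,\mu)\in A\times\Lambda\times\Lambda'$ with
$$u=\lambda x\in A,\qquad v=\mu(x+1)-1\in A .$$
The point $(u,v)$ lies on the line $v=(\mu/\lambda)u+(\mu-1)$, whose intercept is in $(-1,0]$. The line determines $\lambda$ and $\mu$, and the point then determines $x$. Lemma \ref{strip} gives
$$\frac{n^3}{\beta\beta'}\lesssim nl^{2/3}+n^2+l,\qquad l=\frac{K^2n^2}{\alpha\alpha'\beta\beta'} .$$
If the first term dominates, then $(\alpha\alpha')^2\lesssim T\beta\beta'\le T\alpha\alpha'$. If the third dominates, then $\alpha\alpha'\lesssim K^2/n\le T$. Hence
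\begin{equation}\label{alt}
\alpha\alpha'\lesssim T\qquad\text{or}\qquad\beta\beta'\gtrsim n .
\end{equation}

Given any $s$-system with $\beta\lesssim K$, apply Lemma \ref{systems}(ii) to its support, with $1-s$ in place of $s$. The resulting pair of systems has $\beta\beta'\lesssim K^{3/2}\le n^{6/7}$. The second option in \eqref{alt} is then impossible, and so $\alpha\lesssim T$.

For two systems as in the second statement we now know that $\beta\beta'\le\alpha\alpha'\lesssim T^2\le n^{4/7}$. Again the second option is impossible.
\end{proof}

\subsection{Conclusion of the proof}

Let $t$ be the $\lceil n/2\rceil$th smallest element of $A$, so $t\ge n/2$. Put
$$A_1=\{x\in A:x>(t+1)^5\},\qquad A_2=\{x\in A:x\le t\}.$$

\emph{Case 1: $|A_1|<n/4$.} At least $n/4$ elements of $A$ lie in $[t,(t+1)^5]$. This range is covered by $O(1)$ ranges of the form $H\le\log x\le1.004H$, with $H\ge\log t$. As $t$ is large, there is $B_0\subseteq A$ with $|B_0|\gg n$ which satisfies the hypothesis of Proposition \ref{lower}. All its nonempty subsets satisfy it too.

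For any $B\subseteq A$ with $|B|\gtrsim n$ and either $s$, there is an $s$-system supported in $B$ with $\alpha\gtrsim Q_s(B)$ and $\beta\lesssim K$. Indeed, if $Q_s(B)>1$ we use Lemma \ref{systems}(i) with $L=Q_s(B)/2$, and otherwise we use Lemma \ref{systems}(ii).

Let $J=\lceil1/\eps\rceil$. For $0\le j<J$, let $B_{j+1}$ be the support of such a $0$-system in $B_j$. Compare that system with such a $1$-system in $B_{j+1}$. Lemma \ref{pairing} gives
$$Q_0(B_j)\,Q_1(B_{j+1})\lesssim T .$$
Since $1\le Q_1\le2n$, there is $j<J$ with $Q_1(B_j)\le(2n)^{1/J}Q_1(B_{j+1})$. For this $j$,
$$\big(Q_0(B_j)Q_1(B_j)\big)^{7/2}\lesssim(Tn^{\eps})^{7/2}\le n^{1-10\eps}.$$
As $|B_j|\gtrsim n$, this contradicts Proposition \ref{lower}.

\emph{Case 2: $m=|A_1|\ge n/4$.} For $s=0,1$ consider the resampling of $A_1+s$, $A_2+s$. By Lemmas \ref{systems}(i) and \ref{pairing}, there is $L\lesssim T$ such that $\P(R(X,X')>L)\le10^{-3}$ for both values of $s$.

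By Markov's inequality, for at least $m/2$ elements $x\in A_1$ and both values of $s$, a neighbour of $x+s$ has $R\le L$ with probability at least $1/2$. For such $x$, both $x$ and $x+1$ have at least $m/(2L)$ possible neighbours. So there are at least $m^3/(8L^2)>m^2$ triples consisting of $x\in A_1$, a neighbour of $x$ and a neighbour of $x+1$.

Consequently, there are distinct $x,x^*\in A_1$ such that $x,x^*$ have a common neighbour, and so do $x+1,x^*+1$. The ratio of an element to its neighbour is a ratio of two elements of $A_2+s$. Hence $x/x^*$ and $(x+1)/(x^*+1)$ are fractions with numerator and denominator at most $(t+1)^2$. With $y=\max(x,x^*)>(t+1)^5$ we obtain
$$\gcd(x,x^*)\gcd(x+1,x^*+1)\ge\frac{y^2}{(t+1)^4}>y>|x-x^*|,$$
which contradicts \eqref{div}.

Thus \eqref{hyp} fails for all large $n$, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{energy} and Proposition \ref{mixed}}

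\begin{lemma}\label{count}
Let $A$ be a well spaced set of positive reals, and put $A_\lambda=\{x\in A:\lambda x\in A\}$. Then
$$\sum_{0<\lambda\le1}\E^\times(A_\lambda+1,\,A+1)\le3n^3 .$$
\end{lemma}

\begin{proof}
The sum counts tuples $(\lambda,x,x',a,a')$ with $x,x'\in A_\lambda$ and $a,a'\in A$, such that
$$\mu:=\frac{x'+1}{x+1}=\frac{a'+1}{a+1}.$$
Those with $\mu=1$ are determined by $(x,\lambda x,a)\in A^3$. By symmetry, it suffices to show that at most $n^3$ tuples have $\mu<1$.

Fix $a$, $a'$ and $u=\lambda x\in A$. Then $v=\lambda x'\in A$ satisfies
$$v=\mu u-\lambda(1-\mu)\in(\mu u-1,\ \mu u).$$
This interval contains at most one element of $A$. So $v$ is determined, and with it $\lambda$, $x$ and $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
We remove subsets one at a time, as in \cite{BW,RSS}. For a function $\phi$ on $A$ put
$$\|\phi\|^2=\sum_w\Big(\sum_{x,a\in A:\ (x+1)(a+1)=w}\phi(x)\Big)^2 .$$
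This is a norm, it is monotone on nonnegative functions, and $\|1_D\|^2=\E^\times(D+1,A+1)$.

Suppose that $A_*\subseteq A$ has $\E^\times(A_*)>M$. Put $C_\lambda=\{x\in A_*:\lambda x\in A_*\}$. Since $\E^\times(A_*)\le2\sum_{\lambda\le1}|C_\lambda|^2$, there are $\Lambda\subset(0,1]$ and $r\ge1$ with
$$r\le|C_\lambda|<2r\quad(\lambda\in\Lambda),\qquad|\Lambda|r^2\gtrsim M .$$
Pigeonholing again, we find $q\ge1$ and a nonempty $D\subseteq A_*$ with $q|D|\gtrsim|\Lambda|r$, each of whose elements lies in at least $q$ of these sets $C_\lambda$. By the triangle inequality, Cauchy-Schwarz and Lemma \ref{count},
$$q\|1_D\|\le\sum_{\lambda\in\Lambda}\|1_{C_\lambda}\|\le(3n^3|\Lambda|)^{1/2}.$$
Hence $\|1_D\|\lesssim|D|(n^3/M)^{1/2}$.

Starting with $A_*=A$, remove such sets $D$ until the remainder $B$ has $\E^\times(B)\le M$. Let $C$ be the union of the removed sets. Then $\|1_C\|\lesssim n(n^3/M)^{1/2}$, and so $\E^\times(C+1)\le\|1_C\|^2\lesssim n^5/M$.
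\end{proof}

\begin{proof}[Proof of Proposition \ref{mixed}]
Put $N=|A(A+1)|$ and $m=\lfloor n/2\rfloor$. Let $z$ range over the $m$ smallest elements of $A$, and $x$ over the $m$ largest. The interval
$$I_{x,z}=[z(x+1),\,x(z+1)]\subset(xz,\,x(z+1)]$$
has both endpoints in $A(A+1)$. For fixed $x$ these intervals are disjoint, since $A$ is well spaced. So for at least $m^2/2$ pairs $(x,z)$, the interval $I_{x,z}$ contains at most $2N/m$ elements of $A(A+1)$. There are at most $2N^2/m$ such intervals with endpoints in $A(A+1)$.

Finally, $I_{x,z}$ determines $(x,z)$. Its length is $d=x-z$, and its left endpoint $z(z+d+1)$ increases with $z$. Thus $m^2/2\le2N^2/m$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} {\sc A. Balog, T.D. Wooley,} {\em A low-energy decomposition theorem,} Q. J. Math. {\bf 68} (2017), 207--226.

\bibitem{BSSZ} {\sc T.F. Bloom, W. Sawin, C. Schildkraut, D. Zhelezov,} {\em The sum-product conjecture is false for real numbers,} arXiv:2605.28781.

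\bibitem{Real} {\em Bounds for the real sum-product exponent,} arXiv:2612.49722.

\bibitem{CC} {\sc J. Cilleruelo, A. C\'ordoba,} {\em Trigonometric polynomials and lattice points,} Proc. Amer. Math. Soc. {\bf 115} (1992), 899--905.

\bibitem{DKS} {\sc A. Dembo, A. Kagan, L.A. Shepp,} {\em Remarks on the maximum correlation coefficient,} Bernoulli {\bf 7} (2001), 343--350.

\bibitem{E} {\sc G. Elekes,} {\em On the number of sums and products,} Acta Arith. {\bf 81} (1997), 365--367.

\bibitem{ES} {\sc P. Erd\H os, E. Szemer\'edi,} {\em On sums and products of integers,} Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 213--218.

\bibitem{FHZ} {\sc S. Fang, D. He, X. Zhu,} {\em Products of translates: bounds and constructions,} arXiv:2611.30174.

\bibitem{GS} {\sc M.Z. Garaev, C.-Y. Shen,} {\em On the size of the set $A(A+1)$,} Math. Z. {\bf 265} (2010), 125--132.

\bibitem{HRZ} {\sc B. Hanson, O. Roche-Newton, D. Zhelezov,} {\em On iterated product sets with shifts,} Mathematika {\bf 65} (2019), 831--850.

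\bibitem{JR} {\sc T.G.F. Jones, O. Roche-Newton,} {\em Improved bounds on the set $A(A+1)$,} J. Combin. Theory Ser. A {\bf 120} (2013), 515--526.

\bibitem{L} {\sc H.W. Lenstra, Jr.,} {\em Divisors in residue classes,} Math. Comp. {\bf 42} (1984), 331--340.

\bibitem{OAI} {\sc OpenAI,} {\em The weak pinned planar distance theorem,} preprint, 2026, github.com/openai/math.

\bibitem{RSW} {\sc O. Roche-Newton, C. Schildkraut, A. Warren,} {\em More sum-product type counterexamples: products with shifts and $AA+A$,} arXiv:2606.24583.

\bibitem{RSS} {\sc M. Rudnev, I.D. Shkredov, S. Stevens,} {\em On the energy variant of the sum-product conjecture,} Rev. Mat. Iberoam. {\bf 36} (2020), 207--232.

\bibitem{RSSS} {\sc I. Ruzsa, G. Shakan, J. Solymosi, E. Szemer\'edi,} {\em On distinct consecutive differences,} Combinatorial and Additive Number Theory IV, Springer, 2021.

\bibitem{Sh} {\sc G. Shakan,} {\em Sum and product estimate over integers, rationals, and reals,} MathOverflow, mathoverflow.net/q/168844.

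\bibitem{So} {\sc J. Solymosi,} {\em On the number of sums and products,} Bull. London Math. Soc. {\bf 37} (2005), 491--494.

\bibitem{SW} {\sc S. Stevens, A. Warren,} {\em On sum sets and convex functions,} Electron. J. Combin. {\bf 29} (2022), Paper 2.18.

\bibitem{SzT} {\sc E. Szemer\'edi, W.T. Trotter,} {\em Extremal problems in discrete geometry,} Combinatorica {\bf 3} (1983), 381--392.

\end{thebibliography}
\end{document}
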